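# Exact spreading laws for engineered quantum-active motion in power-law traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum particle can imitate self-propulsion when its trap is dragged along an active Ornstein–Uhlenbeck path. We determine the long-time mean-squared displacement of this system without dissipation, including prefactors, for traps growing as $|y|^q$ with any $q>0$. The trap tip is rounded when $q\le1$. The particle inherits the diffusion constant of the trap only for $q>2$. For $1/2<q<2$ it diffuses faster, by a factor that depends on $q$ alone. At $q=1/2$ the displacement grows as $t\ln t$, and for $q<1/2$ it is superdiffusive with exponent $4/(2+5q-2q^2)$. We also obtain the short-time $t^4$ prefactor and show that its negative sign in steep traps occurs classically as well.

## I. Introduction

Two lines of research meet in quantum active matter. The first concerns self-propelled particles, whose mean-squared displacement (MSD) crosses over from ballistic motion to active diffusion [1]. The second concerns optical traps that hold single atoms and move them along programmed paths [2].

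Antonov, Zheng, Liebchen and Löwen joined the two by letting the trap center follow a classical active trajectory [3]. For undamped traps $|y|^q$ with $q\neq2$ they found a short-time MSD proportional to $t^4$, with a prefactor $A_q$ that was not evaluated. From simulations they also concluded that the late-time MSD is diffusive for all $q$ and is fixed by the trap motion. Later work compared dissipators [4] and solved the damped model exactly, finding $t^6$ and $t^7$ regimes [5]. Both studies concern harmonic traps, where the equations of motion are linear. Activity generated by the dissipation itself is studied in Ref. [6].

A shaken trap also heats the particle [7]. For classical oscillators, such heating is usually described by an averaged energy-diffusion equation [8]. Mallick and Marcq derived growth laws by formal averaging for potentials $y^{2n}$, $n\ge2$, under colored forcing [9]. To our knowledge, neither this approach nor Refs. [3–6] has given the long-time MSD of a quantum particle in an actively moving anharmonic trap.

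In this work we derive that MSD from the Schrödinger equation, at arbitrary fixed driving strength. We show that the particle

i. diffuses with the trap's diffusion constant for $q>2$;

ii. diffuses with a larger, explicit constant for $1/2<q\le2$;

iii. spreads as $t\ln t$ at $q=1/2$;

iv. is superdiffusive for $q<1/2$, although the trap only diffuses.

The late-time conclusion of Ref. [3] therefore holds only for $q>2$. Derivations are given in the Supplemental Material (SM).

## II. Mimicking propulsion with an anharmonic trap

We use the model and units of Ref. [3], with $\hbar=m=\omega=1$. The trap center obeys

$$\dot x_c=u,\qquad \tau\dot u=-u+\sqrt{2D}\,\eta(t),\tag{1}$$

where $\eta$ is unit white noise, $x_c(0)=0$, and $u$ is stationary with variance $D/\tau$. The potential depends on $y=x-x_c$. It is even and nonnegative, and

$$V(y)=V_0|y|^q\quad\text{for }|y|\ge a .\tag{2}$$

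We allow two kinds of tip.

- **Rounded tip:** $V$ is smooth, $a>0$ is arbitrary, and $q>0$.
- **Sharp tip:** $a=0$ and $q>1$. This covers all the traps simulated in Ref. [3].

For $q=2$ we take $V=y^2/2$. Written as a function of $y$, the wavefunction satisfies

$$i\partial_t\psi=(H-up)\psi,\qquad H=p^2/2+V(y).\tag{3}$$

It starts in the ground state $\psi_0$. With $\langle\cdot\rangle_t$ denoting the quantum expectation averaged over paths, the MSD of Ref. [3] is

$$\mathrm{MSD}(t)=\langle(y+x_c)^2\rangle_t-\langle y^2\rangle_0 .\tag{4}$$

## III. Short-time case

For both kinds of tip (SM I),

$$\mathrm{MSD}=-\frac{D}{12\tau}\langle yV'''\rangle_0\,t^4+o(t^4).\tag{5}$$

The prefactor defined in Ref. [3] is thus $A_q=-\langle yV'''\rangle_0/3$. For a sharp tip this is

$$A_q=\tfrac13V_0\,q(q-1)(2-q)\langle|y|^{q-2}\rangle_0 .\tag{6}$$

It is positive for $1<q<2$ and negative for all $q>2$, in agreement with the signs found there for $q=1.5$ and $q=4$.

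Equations (5) and (6) also hold for a classical particle started in a Gibbs state, whose $t^2$ term vanishes by equipartition. A negative MSD is therefore not by itself a quantum signature.

## IV. Long-time case

Let $I(z)=\Gamma(z)\Gamma(\tfrac12)/\Gamma(z+\tfrac12)$. Our main result is that, as $t\to\infty$,

$$\boxed{\ \mathrm{MSD}\simeq\begin{cases}2Dt, & q>2,\\[2pt] 2D\left[1+\dfrac1{2(1+\tau^2)}\right]t, & q=2,\\[8pt] 2D\left[1+\Big(1+\dfrac q2\Big)\dfrac{I(3/q)\,I(2-1/q)}{I(1/q)^2}\right]t, & \tfrac12<q<2,\\[8pt] \dfrac{15}{77}\,D\,t\ln t, & q=\tfrac12,\\[8pt] C_q\,t^{4/(2+5q-2q^2)}, & 0<q<\tfrac12 .\end{cases}\ }\tag{7}$$

For $q\ge2$, the sign $\simeq$ means that the ratio of the two sides tends to one. For $q<2$ it means the same for their integrals over $[0,t]$, and hence for their averages over any window $[t,(1+\delta)t]$ with fixed $\delta>0$. The harmonic line is elementary and is included for comparison.

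To specify $C_q$, define for $q<2$

$$\zeta=\frac12+\frac1q,\qquad \beta=\begin{cases}2/q,&q\ge\frac12,\\ \frac52-q+\frac1q,&q\le\frac12,\end{cases}\qquad \nu=\frac2{q\beta},\tag{8}$$

and

$$\kappa_q=D\times\begin{cases}q^2V_0^{2/q}\,I(2-1/q)/I(1/q),&q>\frac12,\\[2pt] 9V_0^4/64,&q=\frac12,\\[2pt] \dfrac{q\,\Gamma(1+q)^2\sin^2(\pi q/2)}{I(1/q)\cos\pi q}\,V_0^{2+1/q}(2\tau^2)^{q-1/2},&q<\frac12 .\end{cases}\tag{9}$$

Then

$$C_q=\frac{I(3/q)}{I(1/q)}\,V_0^{-2/q}\,(\beta^2\kappa_q)^{\nu}\,\frac{\Gamma(\nu+\zeta/\beta)}{\Gamma(\zeta/\beta)} .\tag{10}$$

None of these constants depends on how the tip is rounded. For $1/2<q<2$ the enhancement of diffusion is also independent of $D$, $\tau$ and $V_0$. It equals $9/5$ at $q=1$ and about $1.59$ at $q=3/2$, and it diverges as $q\downarrow1/2$.

The mechanism is a random walk in energy. Let $y(t)$ be the classical orbit of energy $E$ in the resting trap. It has period $T(E)$ and amplitude $R=(E/V_0)^{1/q}$. The SM shows that for $q<2$ the quantum evolution at high energy is governed by

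$$\mathcal Gf=\frac1T\,(T\mathcal Df')',\qquad \mathcal D(E)=\frac DT\int_0^T\!dt\int_{-\infty}^{\infty}\!dt'\,\frac{e^{-|t-t'|/\tau}}{2\tau}V'(y(t))V'(y(t')),\tag{11}$$

with

$$\mathcal D(E)\sim\mathcal D_\infty(E)=\kappa_qE^{2-\beta}\times\begin{cases}1,&q\ne\frac12,\\ \ln E,&q=\frac12.\end{cases}\tag{12}$$

For $1/2<q<2$ the period grows with energy, so the noise acts as if it were white. The amplitude $R$ then diffuses on the same scale as the trap. For $q<1/2$ the heating comes mainly from passages through the region $|y|\sim\tau\sqrt{2E}\ll R$, and $R$ outgrows $x_c$.

For rounded tips we also obtain the full energy distribution. If $E_t$ is the outcome of measuring $H$ at time $t$, then

$$\frac{E_t^2}{\beta^2\,t\,\mathcal D_\infty(E_t)}\ \longrightarrow\ \text{Gamma distribution of shape }\zeta/\beta\text{ and unit scale}.\tag{13}$$

This limit requires no time averaging.

## V. Conclusion and discussions

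The shape of the trap decides whether an undamped quantum-active particle shares the diffusion of its trap, exceeds it by a universal factor, or becomes superdiffusive. The two thresholds are $q=2$ and $q=1/2$. The limiting constants are classical orbit integrals, because the quantum corrections to Eq. (11) are of lower order at large energy.

Three questions remain open here. We have not removed the time average from Eq. (7) for $q<2$. We make no claim for an unrounded tip with $q\le1$, where the force is discontinuous or infinite. Finally, we have not included a bath, which we expect to stop the heating after a damping time.

---

# Supplemental Material

Section I derives Eq. (5). Section II treats $q\ge2$, and Sec. III treats $q<2$. We write $U_t$ for the propagator of Eq. (3). The symbol $\lesssim$ denotes an inequality up to a constant, $\epsilon>0$ is arbitrarily small, and $\delta$ is some positive constant. Both may change from line to line.

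## I. Short-time dynamics

We work at a fixed path until the last step. Since $|V'|\lesssim1+V$, the operators $V$, $V'$ and $p$ are bounded relative to $H$. The propagator is therefore strongly continuous on the domain of $H$, with norm at most $\exp(C\int|u|)$. This bound has finite moments, so the error terms below can be averaged over paths.

Let $E_0$ be the ground-state energy. The derivative $\psi_0'$ lies in the domain of $H$, because $(H-E_0)\psi_0'=-V'\psi_0$. Duhamel's formula gives, in the graph norm of $H$,

$$e^{iE_0t}\psi_t=\psi_0+x_c\psi_0'+o(t).\tag{S1}$$

Set $G=4V+2yV'$. The exact equations of motion are

$$\partial_t^2\langle x^2\rangle=4\langle H\rangle-\langle G\rangle-2x_c\langle V'\rangle,$$

$$\partial_t\langle H\rangle=-u\langle V'\rangle,\qquad \partial_t\langle G\rangle=\mathrm{Re}\langle G'\psi|p\psi\rangle-u\langle G'\rangle .$$

The first two terms of Eq. (S1) are real, so the current term $\mathrm{Re}\langle G'\psi|p\psi\rangle$ is $o(t)$. Equation (S1) also gives $\langle V'\rangle=-x_c\langle V''\rangle_0+o(t)$, and likewise for $G'$. Using the virial theorem $4E_0=\langle G\rangle_0$, we find

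$$\partial_t^2\langle x^2\rangle=x_c^2\langle4V''-G''/2\rangle_0+o(t^2)=-x_c^2\langle yV'''\rangle_0+o(t^2).$$

The path average of $x_c^2$ is $Dt^2/\tau+O(t^3)$. Integrating twice gives Eq. (5).

For a classical Gibbs density $\rho_0\propto e^{-H/\vartheta}$, Liouville's theorem gives $\rho_t=\rho_0e^{\Delta H/\vartheta}$. Here $\Delta H=-x_cV'+o(t)$ is the energy gained along the trajectory. Thus $\rho_t=\rho_0+x_c\partial_y\rho_0+o(t)$, which is even in $p$ to this order. This replaces Eq. (S1), and the remaining steps are identical.

## II. Steep traps

### A. Harmonic trap

The state remains coherent, with center $\int_0^t[1-\cos(t-t')]u(t')\,dt'$. The spectral density of $u$ at frequency $\Omega$ is $2D/(1+\Omega^2\tau^2)$. The components $\Omega=0$ and $\Omega=1$ give the second line of Eq. (7).

### B. Traps with $q>2$

We adapt the forward–backward martingale decomposition of Lyons and Zheng [10]. Define

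$$H_u=(p-u)^2/2+V,\qquad F(u)=(1+H_u/\Lambda)^{-1},\qquad \Lambda\ge1 .$$

The operator $H_u$ is unitarily equivalent to $H$ and commutes with $H-up$. Let

$$\mathcal L_u=-(u/\tau)\partial_u+(D/\tau^2)\partial_u^2$$

be the generator of $u$. For $N_t=U_t^\dagger F(u_t)U_t$, Itô's formula gives

$$N_t-N_0=M_t+\int_0^tU_{t'}^\dagger(\mathcal L_uF)(u_{t'})U_{t'}\,dt',$$

where $M$ is a martingale.

The reversed path $u_{t-t'}$ is again a stationary Ornstein–Uhlenbeck process, and $U_{t-t'}U_t^\dagger$ is adapted to it. Itô's formula for the reversed path expresses $N_0-N_t$ as $U_t^\dagger\tilde M_tU_t$ plus the same integral, with another martingale $\tilde M$. Subtraction gives

$$2(N_t-N_0)=M_t-U_t^\dagger\tilde M_tU_t .\tag{S2}$$

Both martingales have integrands unitarily equivalent to $\sqrt{2D}\,F'(u)/\tau$.

For $2\le r<\infty$, Brownian integrals in the Schatten norm satisfy $\mathbb E\|\int A\,dB\|_r^2\le C_r\int\mathbb E\|A\|_r^2\,dt$ [11]. Here $F'=\Lambda^{-1}F(p-u)F$ and $\|(p-u)F\|\le\sqrt{2\Lambda}$. The number of levels of $H$ below $\Lambda$ is $O(\Lambda^{1/2+1/q})$, so $\|F\|_r\lesssim\Lambda^{(1/2+1/q)/r}$. Taking $r$ large in Eq. (S2) yields

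$$\mathbb E\|N_t-N_0\|^2\lesssim t\Lambda^{-1+\epsilon}.$$

The probability of measuring $H_{u_t}>\Lambda$ is at most

$$4\,\mathbb E\|(1-N_t)\psi_0\|^2\le8\,\mathbb E\|N_t-N_0\|^2+8\langle H_u\rangle_0/\Lambda\lesssim(1+t)\Lambda^{-1+\epsilon}.$$

Since $2/q<1$, integration over $\Lambda$ gives $\langle H_u^{2/q}\rangle_t\lesssim t^{2/q+\epsilon}$. Operator monotonicity gives $y^2\lesssim(1+H_u)^{2/q}$. By Cauchy–Schwarz,

$$\mathrm{MSD}=2Dt+O(t^{1/2+1/q+\epsilon}).$$

## III. Shallow traps

We now take $0<q<2$. The strategy is the perturbed test function method [12], carried out for Weyl symbols as in quantum normal-form theory [13]. Section A applies to both tips. Sections B–G assume a rounded tip, and Sec. H treats the sharp tip.

### A. Escape from bounded energies

We first show that every compact operator $K$ satisfies

$$t^{-1}\int_0^t\langle K\rangle_{t'}\,dt'\to0.\tag{S3}$$

It suffices to take $K$ of finite rank. Following Pillet [14], consider

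$$(\mathcal P_tA)(u)=\mathbb E\big[U_t^\dagger A(u_t)U_t\,\big|\,u_0=u\big].$$

This is a contraction semigroup on Hilbert–Schmidt-valued functions that are square integrable for the stationary law of $u$. By the mean ergodic theorem, the time averages of $\mathcal P_tK$ converge to an invariant $A$, with $\|A(u)\|\le\|K\|$.

The random operator $U_t^\dagger A(u_t)U_t$ has conditional mean $A(u_0)$ and the same mean-square norm. The two are therefore equal almost surely.

Let $g(u)$ be a matrix element of $A(u)$ between smooth compactly supported vectors. The equality just obtained implies $\mathbb E|g(u_t)-g(u_0)|^2=O(t^2)$. The spectral gap of $\mathcal L_u$ bounds the same quantity below by $2(1-e^{-t/\tau})\,\mathrm{Var}\,g$. Hence $A$ is independent of $u$ and commutes with $U_t$.

Differentiating at $t=0$ shows that $A$ commutes with $H-up$ for almost every $u$, and so with $p$. A compact operator commuting with translations is zero. This proves Eq. (S3).

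### B. Symbol calculus

Put

$$h=p^2/2+V,\qquad k=\sqrt{1+h},\qquad \ell(z)=\sqrt{1+z^2},\qquad \ell=\ell(y).$$

Let $S^\gamma$ consist of polynomials in $u$ whose coefficients obey

$$|\partial_y^i\partial_p^jb|\lesssim k^{\gamma-j+\epsilon}\ell^{-i}\qquad\text{for all }i,j,\epsilon .$$

Set $M^\gamma=\ell^{-1}S^\gamma$. Since $\ell\lesssim k^{2/q}$, we have $S^{\gamma-2/q}\subset M^\gamma$.

The metric $dy^2/\ell^2+dp^2/k^2$ is slowly varying. It is temperate because $k$ and $\ell$ are Lipschitz and at least one. The Weyl calculus [15] therefore applies, and we use two of its standard consequences.

- Each successive term of the Moyal expansion, and each remainder, gains a factor $(\ell k)^{-1}$.
- The Weyl operator $\hat b$ of $b\in S^\gamma$ has order $\gamma+\epsilon$ on the Sobolev scale generated by $(1+H)^{1/2}$.

In particular,

$$|\langle\hat b\rangle_t|\lesssim\langle w(u)(1+H)^{\gamma/2+\epsilon}\rangle_t,\tag{S4}$$

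where $w(u)$ denotes a suitable power of $1+u^2$. These moments are finite by Gronwall's inequality, as in Sec. I.

For a function $f(h)\in S^\gamma$ with $\gamma\ge-2$,

$$\widehat{f(h)}-f(H)\ \text{ has order }\ \gamma-2+\epsilon .\tag{S5}$$

To see this, note that the Poisson bracket of $h$ with $(h-z)^{-1}$ vanishes, while $|V''|\lesssim1$ and $V'^2\lesssim k^2$. Hence $(H-z)\widehat{(h-z)^{-1}}=1+\hat r_z$ with $r_z\in S^{-4}$. The seminorms of $r_z$ are polynomial in $(1+|z|)/|\mathrm{Im}\,z|$. For $-2\le\gamma<0$, the Helffer–Sjöstrand formula [16] then shows that the difference has order $-4+\epsilon$. Multiplication by $1+H$ extends Eq. (S5) inductively to larger $\gamma$.

Expectations evolve according to

$$\langle\hat b\rangle_t-\langle\hat b\rangle_0=\int_0^t\langle\widehat{\mathcal Lb}\rangle_{t'}\,dt',\qquad \mathcal L=\mathcal X+\mathcal L_u+\mathcal L_1+Q.\tag{S6}$$

Here $\mathcal X=p\partial_y-V'\partial_p$ is the classical flow and $\mathcal L_1=-u\partial_y$. The operator $Q$ contains all Moyal corrections to $i[V,\cdot]$. It starts at third order and reverses parity in $p$. Thus

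$$\mathcal L_1:S^\gamma\to M^\gamma,\qquad Q:S^\gamma\to M^{\gamma-3}.\tag{S7}$$

Below, symbols are cut off under a fixed large energy, and identities hold modulo Schwartz functions.

We also use the Landau–Kolmogorov interpolation inequality. If a function of $E$ is a symbol of some order and is $O(k^{\gamma+\epsilon})$ for every $\epsilon$, then it belongs to $S^\gamma$.

### C. Inverting the fast dynamics

At large energy there is a single orbit, with period

$$T=\frac{4R\,I(1/q)}{q\sqrt{2E}}+O(E^{-3/2}).\tag{S8}$$

The leading term is proportional to $E^{\zeta-1}$, and the expansion may be differentiated. Let $\theta$ be the time since the last upward crossing of $y=0$, divided by $T$. Let $Z=E\partial_E$ at fixed $\theta$. Then

$$\mathcal X=T^{-1}\partial_\theta,\qquad [Z,\mathcal X]=-c\mathcal X,\qquad c=ET'/T\in S^0 .$$

**Adapted derivatives.** The symbol bounds are equivalent to

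$$|\mathcal X^iZ^jb|\lesssim k^{\gamma+\epsilon}(k/\ell)^i,\tag{S9}$$

with an extra factor $\ell^{-1}$ for $M^\gamma$. We check this in two overlapping regions.

Where $V<E/2$, use coordinates $(y,E)$, in which the symbol bounds refer to $\ell\partial_y$ and $E\partial_E$. For $p>0$ we have $\theta=t_y/T$, where $t_y=\int_0^ydy'/\sqrt{2(E-V)}$ is a symbol of size $\ell/k$. Therefore $\mathcal X=p\partial_y$ and $Z=E\partial_E+(Zy)\partial_y$, where $Zy=-pTE\partial_E(t_y/T)$ is a symbol of size $\ell$. The change of frame to $(\ell\mathcal X/k,Z)$ is triangular, with diagonal entries $p/k$ and $1$. The case $p<0$ follows by symmetry.

Where $V>E/4$, the potential is homogeneous and $\ell\asymp R$. By Eq. (S8), $Z$ differs from $y\partial_y/q+p\partial_p/2$ by an order-zero multiple of $T\mathcal X$. The equivalence then follows by scaling.

**Averages.** Let $\Pi$ average over $\theta$ and over the stationary law of $u$. Since $\oint dt/\ell\lesssim(\ln k)/k$ and $Z$ commutes with $\Pi$,

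$$\Pi:M^\gamma\to S^{\gamma-2/q}.\tag{S10}$$

**The inverse.** On the Hermite component of degree $n$ in $u$, the operator $\mathcal L_u$ equals $-\lambda$ with $\lambda=n/\tau$. Define $\mathcal R$ on that component by

$$\mathcal Rb=(\lambda-\mathcal X)^{-1}b\quad(n\ge1),\qquad \mathcal Rb=-T\int_0^\theta(b-\Pi b)\,d\theta'\quad(n=0).$$

We claim that

$$(\mathcal X+\mathcal L_u)\mathcal R=\Pi-1,\qquad \mathcal R:M^\gamma\to S^{\gamma-1}\ \text{continuously}.\tag{S11}$$

The identity holds by construction. For $n=0$, the bound on $\oint dt/\ell$ controls $Z^j\mathcal Rb$. Derivatives containing $\mathcal X$ follow from $\mathcal X\mathcal Rb=\Pi b-b$.

For $\lambda>0$, the function $g=(\lambda-\mathcal X)^{-1}b$ satisfies

$$(\lambda-\mathcal X)Zg=Zb+cb-c\lambda g .$$

By induction, $Z^jg$ is a finite sum of terms $(\lambda-\mathcal X)^{-m}\tilde b$ with $m\ge1$ and $\tilde b\in M^\gamma$. The resolvent is the integral along the flow with weight $e^{-\lambda t}$. Each such term is therefore bounded by a constant times $\oint|\tilde b|\,dt\lesssim k^{\gamma-1+\epsilon}$.

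To apply $\mathcal X^i$, distinguish two cases.

- If $\ell\le k^{1+\epsilon}$, write $\mathcal X=\lambda-(\lambda-\mathcal X)$. This produces resolvent terms and terms $\mathcal X^{i'}\tilde b$ with $i'<i$. All are $\lesssim k^{\gamma-1+(i+1)\epsilon}(k/\ell)^i$.
- If $\ell>k^{1+\epsilon}$, move $\mathcal X^i$ onto $\tilde b$. The speed is $O(k)$, so $\ell$ stays within a factor of two for a time of order $k^\epsilon$. Later times contribute less than any power of $k$. The result is $\lesssim k^{\gamma+\epsilon}\ell^{-1}(k/\ell)^i$.

Both estimates give Eq. (S9) with $\gamma-1$ in place of $\gamma$, which proves Eq. (S11).

### D. Effective generator

The operator $\mathcal K=(\mathcal L_1+Q)\mathcal R$ maps $M^\gamma$ to $M^{\gamma-1}$. For $b\in M^\gamma$ and a fixed large $N$, define the corrector

$$b^\sharp=\mathcal R\sum_{j<N}\mathcal K^jb\in S^{\gamma-1}.$$

Equation (S11) gives the telescoping identity

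$$b+\mathcal Lb^\sharp=\sum_{j<N}\Pi\mathcal K^jb+\mathcal K^Nb\ \in\ \Pi b+S^{\gamma-1-2/q}.\tag{S12}$$

Now take $f(h)\in S^\gamma$ and $b=\mathcal Lf=(\mathcal L_1+Q)f$. We show that

$$\mathcal L\big[f+(\mathcal Lf)^\sharp\big]\in\mathcal Gf+S^{\gamma-2\beta-\delta}.\tag{S13}$$

Expand the sum in Eq. (S12) into products with $m$ factors $\mathcal L_1$ and $n$ factors $Q$, separated by $\mathcal R$. Such a product applied to $f$ lies in $M^{\gamma+1-m-4n}$.

Its average vanishes for odd $m$, by parity in $u$. It also vanishes for $(m,n)=(0,1)$, by parity in $p$. If $m+4n\ge6$, the average lies in $S^{\gamma-5-2/q}$. This is negligible because $5+2/q>2\beta$. Only $(m,n)=(2,0)$ and $(4,0)$ remain.

Integration by parts in phase space against an arbitrary function of $h$ gives $\Pi\partial_yg=T^{-1}\partial_E[T\,\Pi(V'g)]$. Let $ub_1$ be the degree-one Hermite component of a symbol $b$. Since $\mathcal X$ is antisymmetric on each orbit,

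$$\Pi\mathcal L_1\mathcal Rb=-\frac{D}{\tau T}\,\partial_E\big[T\,\Pi(\Phi b_1)\big],\qquad \Phi=(\tau^{-1}+\mathcal X)^{-1}V'.\tag{S14}$$

For $(2,0)$ we have $b_1=-V'f'$. Equation (S14) then equals $\mathcal Gf$, because $\mathcal D=(D/\tau)\Pi(V'\Phi)$.

For $(4,0)$ the average lies in $S^{\gamma-3-2/q}$, which is negligible when $q\ge1$. For $q<1$ we have $|\Phi|\lesssim k^{q-1}$. Indeed, $|V'|\lesssim k^{q-1}$ where $|y|\ge k$, and each passage through $|y|\le k$ contributes $\int|V'|\,dt\lesssim k^{q-1}$.

Apply Eq. (S14) with $b_1\in M^{\gamma-2}$ and use interpolation. The $(4,0)$ average then lies in $S^{\gamma+q-5-2/q}$. Since $5-q+2/q>2\beta$, this proves Eq. (S13).

### E. Energy diffusion coefficient

We derive Eq. (12), writing $v=\sqrt{2E}$. For $j>-1$, the orbit average in the pure power-law potential is

$$\Pi|y|^j=R^j\,\frac{I\big((j+1)/q\big)}{I(1/q)} .\tag{S15}$$

**Case $q>1/2$.** The function $R^{1-q}V'(y(\theta))$ converges in $L^2(d\theta)$ to its pure power-law form, since $|y|^{2q-2}$ is locally integrable. The kernel in Eq. (11) has width $\tau/T\to0$ in $\theta$. Hence $\mathcal D\sim D\,\Pi(V'^2)$, and Eq. (S15) gives $\kappa_q$.

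**Case $q<1/2$.** Measure time from a crossing of the origin. Then $v^{1-q}V'(y(t))$ tends to $V_0\partial_t|t|^q$. It is bounded by a constant times $|t|^{q-1}$ for $|t|\le3T/8$.

Take $|t|\le T/4$ in Eq. (11) and multiply by two for the two crossings. Times $|t'|>3T/8$ are exponentially suppressed. Dominated convergence applies because

$$\iint e^{-|t-t'|/\tau}|tt'|^{q-1}\,dt\,dt'<\infty .$$

The Fourier transform of $\partial_t|t|^q$ has modulus $2\Gamma(1+q)\sin(\pi q/2)|\Omega|^{-q}$. Therefore

$$\mathcal D\sim\frac{2DV_0^2v^{2q-2}}T\int\frac{d\Omega}{2\pi}\,\frac{4\Gamma(1+q)^2\sin^2(\pi q/2)}{|\Omega|^{2q}(1+\Omega^2\tau^2)}=\frac{4DV_0^2\,\Gamma(1+q)^2\sin^2(\pi q/2)}{Tv\cos\pi q}\,(v\tau)^{2q-1}.$$

Equation (S8) now gives the last line of Eq. (9).

**Case $q=1/2$.** On $L<|t|<T/L$, the force has magnitude $V_0/(2\sqrt{v|t|})$. Smoothing by the kernel leaves it unchanged, up to a relative error that vanishes as $L\to\infty$. The other times add $O(\ln L)$ to the resulting logarithm. Hence

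$$\mathcal D\sim \frac{DV_0^2\ln T}{Tv}.$$

Using $Tv\sim32R/3$ and $\ln T\sim\frac32\ln E$ gives $\kappa_{1/2}=9DV_0^4/64$.

In all three cases, interpolation shows that $\mathcal D\in S^{4-2\beta}$ and $1/\mathcal D\in S^{2\beta-4}$.

### F. Energy distribution

Set $f_0=1$. Above a fixed large energy $E_1$, define

$$f_n(E)=\int_{E_1}^E\frac{dE'}{T\mathcal D}\int_{E_1}^{E'}Tf_{n-1}\,dE'',$$

and modify $f_n$ smoothly at low energy. Then $f_n\in S^{2n\beta}$ and $\mathcal Gf_n=f_{n-1}$ at large $E$. Equations (S8) and (12) give, by induction,

$$f_n\sim\frac{\Gamma(\zeta/\beta)}{n!\,\Gamma(n+\zeta/\beta)}\left(\frac{E^2}{\beta^2\mathcal D_\infty}\right)^n.\tag{S16}$$

Combining Eqs. (S4)–(S6) with Eq. (S13), we obtain

$$\begin{aligned}\langle f_n(H)\rangle_t&+O\big(\langle w(u)(1+H)^{n\beta-\delta}\rangle_t\big)\\&=O(1)+\int_0^t\Big[\langle f_{n-1}(H)\rangle_{t'}+O\big(\langle w(u)(1+H)^{(n-1)\beta-\delta}\rangle_{t'}\big)\Big]dt'.\end{aligned}\tag{S17}$$

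By Hölder's inequality, the error on the left is $O\big((1+\langle f_n\rangle_t)^{1-\delta}\big)$. For $n\ge2$, the error in the integrand has the same bound with $f_{n-1}$. For $n=1$, its integral is $o(t)$ by Eq. (S3) and Cauchy–Schwarz.

Induction gives $\langle f_n(H)\rangle_t\sim t^n/n!$. By Eq. (S16), the $n$th moment of the variable in Eq. (13) tends to $\Gamma(n+\zeta/\beta)/\Gamma(\zeta/\beta)$. These moments determine the Gamma distribution, which proves Eq. (13).

Since all moments converge,

$$\langle H^{2/q}\rangle_t\sim\begin{cases}(\beta^2\kappa_qt)^\nu\,\Gamma(\nu+\zeta/\beta)/\Gamma(\zeta/\beta),&q\ne\frac12,\\[2pt] \frac52\,\kappa_{1/2}\,t\ln t,&q=\frac12.\end{cases}\tag{S18}$$

For some $\rho>0$ we also have

$$\langle(1+H)^\alpha\rangle_t\lesssim(1+t)^{\alpha/\beta+\epsilon}\qquad\text{for }0\le\alpha\le2/q+\rho .\tag{S19}$$

The next section uses only these two estimates on the energy.

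### G. From energy to position

Fix the final time $t$ and set $\Lambda=t^{1/\beta+\rho'}$ with $\rho'>0$ small. Let $\chi$ be a smooth compactly supported function equal to one near zero. For $j=1,2$, define $b_j=y^j\chi(h/\Lambda)$.

The tail $y^j-b_j$ is bounded in $\Lambda^{-\rho/2}S^{2j/q+\rho}$. By Eq. (S19), its expectation is $O(t^{j\nu/2-\delta})$ up to time $t$.

For $0<s<1/q$, the symbol $b_j$ is bounded in $\Lambda^{(j+1)/q-s-1/2}M^{2s+1}$. Choose $s$ close to $1/q$ and $\rho'$ small, so that this prefactor is $O(t^{j\nu/2-\delta})$. Equation (S12) gives

$$b_j=\Pi b_j-\mathcal Lb_j^\sharp+r_j,\qquad b_j^\sharp\in t^{j\nu/2-\delta}S^{2s},\qquad r_j\in t^{j\nu/2-\delta}S^{2s-2/q}.\tag{S20}$$

Thus $\|\hat r_j\|\lesssim w(u)\,t^{j\nu/2-\delta}$. Equation (S19) gives $|\langle\hat b_j^\sharp\rangle|\lesssim t^{(j+1)\nu/2-\delta}$.

For $j=2$, integrate Eq. (S20) using Eq. (S6). Since $1\le\nu<2$, the last two terms contribute $o(t^{1+\nu})$. Remove the cutoff from $\Pi b_2$ by the same tail bound, and use Eqs. (S5) and (S15). This gives

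$$\int_0^t\langle y^2\rangle_{t'}\,dt'\sim\frac{I(3/q)}{I(1/q)}\,V_0^{-2/q}\int_0^t\langle H^{2/q}\rangle_{t'}\,dt'.\tag{S21}$$

For $j=1$, parity gives $\Pi b_1=0$. Apply Eq. (S6) to $x_cb_1^\sharp$, which produces the additional term $ub_1^\sharp$. The variable $x_c$ is Gaussian and of size $t^{1/2}$.

By Hölder's inequality, the boundary term is $O(t^{1/2+\nu-\delta})$. The integral of $ub_1^\sharp$ is $O(t^{1+\nu-\delta})$. The integrals involving $r_1$ and the tail are $O(t^{3/2+\nu/2-\delta})$. Hence

$$\int_0^t\langle x_cy\rangle_{t'}\,dt'=o(t^{1+\nu}).\tag{S22}$$

Insert Eqs. (S18), (S21) and (S22) into Eq. (4), together with $\langle x_c^2\rangle_t\sim2Dt$. This gives the last three lines of Eq. (7). For $q>1/2$ one uses $\nu=1$ and $\beta\zeta=(2+q)/q^2$. For $q=1/2$ one uses $I(6)/I(2)=128/231$.

### H. Sharp tip

Let $1<q<2$, so that $\beta=2/q<2$. Write $V=\tilde V+W$, where $\tilde V$ has a rounded tip and $W$ is Lipschitz with compact support. The Fourier transform $W_F(\xi)$ and all its derivatives are $O(\ell(\xi)^{-1-q})$. We normalize it so that $W$ has momentum kernel $W_F(p_1-p_2)$.

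In this section all symbols, $\mathcal L$ and $\tilde H$ refer to $\tilde V$. The true generator is $\mathcal L+i[W,\cdot]$. We first mollify $W$, so that all manipulations act on Schwartz vectors. The constants below are uniform in the mollification.

Let $\mathsf H^s$ be the ordinary Sobolev spaces. For $0<s<1$, call an operator $K$ *$s$-local* if $\ell^nK\ell^n$ maps $\mathsf H^s$ to $\mathsf H^{-s}$ for every $n$, with norm at most $w(u)$. Its expectation is then bounded by that of $w(u)\mathcal N_s$, where

$$\mathcal N_s=\ell^{-1}(1+\tilde H)^s\ell^{-1}.$$

Multiplication by $W$ or $V$ preserves $s$-locality, because Lipschitz functions multiply $\mathsf H^{\pm s}$. By pseudolocality, $[W,\hat b]$ is $s$-local whenever $b$ has order below $2s$ on bounded $y$-intervals.

**Local smoothing.** For $1/2<s<1/q$ we claim that

$$\int_0^t\langle w(u)\mathcal N_s\rangle_{t'}\,dt'\lesssim1+t^{q/2}+\int_0^t\langle\tilde w(u)K\rangle_{t'}\,dt',\tag{S23}$$

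where $K$ is a fixed compact operator and $\tilde w$ is another power of $1+u^2$.

By Eq. (S5), $w\mathcal N_s$ has a symbol $b\in M^{2s}$, up to an operator of negative order. Apply Eq. (S12). Its right side lies in $S^{2s-2/q}$ and so is compact.

The corrector lies in $S^{2s-1}$, so its commutator with $W$ is $s'$-local for some $s'<s$. Interpolate $\|\ell^{-1}\psi\|_{\mathsf H^{s'}}$ between $\mathsf H^s$ and $\mathsf H^{-1}$. The first part is absorbed into the left side of Eq. (S23), and the second part is compact.

The boundary term is $O(\langle1+H\rangle_t^{1/2})$. This is $O(1+t^{q/2})$, because $\partial_t\langle H\rangle=-\langle uV'\rangle\lesssim\langle1+H\rangle^{1-1/q}$. This proves Eq. (S23).

The right side of Eq. (S23) is $O(1+t)$ uniformly in the mollification. After the mollification is removed, it is $o(t)$ by Eq. (S3).

**Correcting the test function.** Take $f\in S^{2\alpha}$ with $\beta\le\alpha\le\beta+\rho$. Since $q+2/q<3$, for small $\rho$ we have $\alpha<2$ and can choose $s>1/2$ with

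$$2\alpha-2<2\alpha+q-3<2s<2/q .$$

Set $A=f+(\mathcal Lf)^\sharp$. Modulo $S^{2\alpha-2}$,

$$A=f(h)-uf'(h)\,(\tau^{-1}-\mathcal X)^{-1}\tilde V' .$$

At bounded $y$, the last factor is $O(k^{q-1})$, by its integral representation and $|y(t)|\lesssim1+kt$. Interpolation gives the corresponding bounds on derivatives. Thus $A-f(p^2/2)$ has local order below $2s$. It follows that $i[W,\hat A]$ equals $i[W,f(p^2/2)]$ plus an $s$-local operator.

To cancel this remaining commutator, put

$$\xi=p_1-p_2,\qquad \sigma=\frac{p_1+p_2}2,\qquad P^2=1+p_1^2+p_2^2,\qquad \phi=\frac{f(p_1^2/2)-f(p_2^2/2)}{\xi\sigma}.$$

The divided difference $\phi$ and its derivatives are $O(P^{2\alpha-2+\epsilon})$. Let $J$ be the operator with momentum kernel

$$J(p_1,p_2)=W_F(\xi)\,\phi\,\big(1+4u\sigma/P^2\big).$$

Direct multiplication shows that $i[W,f(p^2/2)]+i[p^2/2-up,J]$ has kernel

$$i\xi W_F(\xi)\,\phi\,u\,\frac{2p_1p_2-1-4u\sigma}{P^2}.$$

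We have $\ell(p_1)\ell(p_2)\lesssim P^2\lesssim\ell(\xi)\ell(p_1)\ell(p_2)$. Both kernels, and all their derivatives, are therefore bounded by

$$w(u)\,\ell(\xi)^{-1-\delta}\,\ell(p_1)^s\,\ell(p_2)^s .$$

By the Schur test, both operators are $s$-local. So are $[V,J]$ and $\mathcal L_uJ$. Consequently, the true generator applied to $\hat A+J$ gives the right side of Eq. (S13) plus an $s$-local operator. The boundary contribution of $J$ is of lower order, since $s<\alpha$.

**Conclusion.** With $f=f_1$, we recover Eq. (S17) for $n=1$, with an additional error bounded by Eq. (S23). This first gives $\langle(1+\tilde H)^\beta\rangle_t\lesssim1+t$, uniformly in the mollification. With $f=(1+E)^{\beta+\rho}$ we have $\mathcal Gf\in S^{2\rho}$, and we obtain Eq. (S19) for $\tilde H$, also uniformly.

The wavefunctions converge in norm as the mollification is removed. The uniform higher moment lets us pass to the limit in Eq. (S17). The additional error is then $o(t)$, so Eq. (S18) holds for $\tilde H$.

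Finally, Eq. (S20) acquires the term $i[W,\hat b_j^\sharp]$. It is $t^{j/2-\delta}$ times an $s'$-local operator, for any $s<s'<1/q$. For $j=2$, Eq. (S23) bounds its integral by $O(t^{2-\delta})$.

For $j=1$ the term is multiplied by $x_c$. We have $|x_c|\le t^{1/2+\epsilon}$ outside an event of superpolynomially small probability, and that event is negligible by Hölder's inequality and Eq. (S19). The integral is again $O(t^{2-\delta})$. Equations (S21) and (S22) therefore hold for the sharp tip, which completes the derivation of Eq. (7).

## References

[1] C. Bechinger *et al.*, Rev. Mod. Phys. **88**, 045006 (2016).

[2] A. M. Kaufman and K.-K. Ni, Nat. Phys. **17**, 1324 (2021).

[3] A. P. Antonov, Y. Zheng, B. Liebchen, and H. Löwen, *Engineering active motion in quantum matter*, Phys. Rev. Research **7** (2025); arXiv:2305.16131.

[4] A. P. Antonov *et al.*, *Modeling dissipation in quantum active matter*, Phys. Rev. A **114**, 012201 (2026).

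[5] S. Lee *et al.*, *Anomalous mean-squared displacement in quantum active matter from a Wigner phase-space framework*, arXiv:2604.22600.

[6] J. Gipouloux, M. Brunelli, L. Cugliandolo, R. Fazio, and M. Schirò, *Active quantum particles from engineered dissipation*, arXiv:2603.19094.

[7] T. A. Savard, K. M. O'Hara, and J. E. Thomas, Phys. Rev. A **56**, R1095 (1997).

[8] R. L. Stratonovich, *Topics in the Theory of Random Noise* (Gordon and Breach, 1963); B. Carmeli and A. Nitzan, Phys. Rev. Lett. **49**, 423 (1982).

[9] K. Mallick and P. Marcq, J. Stat. Phys. **119**, 1 (2005); K. Mallick, arXiv:0710.4063.

[10] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).

[11] K. Ball, E. A. Carlen, and E. H. Lieb, Invent. Math. **115**, 463 (1994), for the 2-uniform smoothness of Schatten classes; Z. Brzeźniak, Potential Anal. **4**, 1 (1995), for stochastic integrals in such spaces.

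[12] G. C. Papanicolaou, D. Stroock, and S. R. S. Varadhan, *Martingale approach to some limit theorems*, Duke Univ. Math. Ser. III (1977). For high-energy correctors in classical oscillators, see M. Hairer and J. C. Mattingly, Commun. Pure Appl. Math. **62**, 999 (2009).

[13] D. Bambusi, B. Grébert, A. Maspero, and D. Robert, J. Eur. Math. Soc. **23**, 557 (2021).

[14] C.-A. Pillet, Commun. Math. Phys. **102**, 237 (1985).

[15] L. Hörmander, *The Analysis of Linear Partial Differential Operators III* (Springer, 1985), Secs. 18.5–18.6; N. Lerner, *Metrics on the Phase Space and Non-Selfadjoint Pseudo-Differential Operators* (Birkhäuser, 2010), Chap. 2.

[16] E. B. Davies, J. London Math. Soc. **52**, 166 (1995).
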